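# A short proof of the Belegradek–Hruska theorem on sparse hyperplane arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belegradek and Hruska proved that the complement of a sparse normal hyperplane arrangement in a finite volume negatively curved manifold has fundamental group hyperbolic relative to its ends, and deduced several rigidity properties. We give a short proof of their theorem. It uses one explicit function, one application of Reshetnyak's gluing theorem, and one duality computation. The proof also gives an explicit sparseness constant that is independent of the pinching, and it removes the compactness hypothesis from their result on outer automorphisms.

## 1. Introduction

Let $M=Y/G$ be a connected, complete, finite volume Riemannian $n$-manifold with $\varkappa\le\sec\le-1$ and universal cover $Y$. A *hyperplane* is a complete totally geodesic submanifold of $Y$ of codimension two. Let $S\subset M$ be a set whose preimage $D\subset Y$ is the union of a locally finite family $\mathcal D$ of hyperplanes.

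The set $S$ is *normal* if any two members of $\mathcal D$ are disjoint or orthogonal, and the tangent spaces of the members through any point are linearly equivalent to complex coordinate hyperplanes in $\mathbb R^{n-2m}\times\mathbb C^m$, where $m=\lfloor n/2\rfloor$.

Let $Q$ be a union of disjoint closed cusps, one for each end of $M$. Then $M\setminus\operatorname{Int}Q$ is compact, and $Q$ lifts to a locally finite family $\mathcal H$ of disjoint horoballs. As in [BH], we assume that $S$ misses $Q$ or meets $\partial Q$ orthogonally. That is, a hyperplane of $\mathcal D$ that meets a horoball of $\mathcal H$ has the centre of that horoball as a point at infinity.

Put $\mathcal A=\mathcal D\cup\mathcal H$. The pair $\{S,Q\}$ is *$r$-sparse* if any two points that lie in disjoint members of $\mathcal A$ and are at distance $<r$ belong to a common horoball of $\mathcal H$.

As in [BH], we use Bowditch's definition [Bo2]. A group is *relatively hyperbolic* if it acts on a connected, hyperbolic, fine graph with finite edge stabilizers and finitely many orbits of edges. *Fine* means that each edge lies in finitely many circuits of each length. The vertex stabilizers are the *peripheral* subgroups, and their subgroups are *parabolic*. The group is *non-elementary* if it is neither virtually cyclic nor parabolic.

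**Theorem A.** *Put $r(n)=3\operatorname{arsinh}(16\sqrt n)$, which is less than $11+\frac32\log n$. If $S$ is normal and $\{S,Q\}$ is $r(n)$-sparse, then $M\setminus S$ is diffeomorphic to the interior of a compact manifold $N$ with the following properties.*

1. *Each component of $\partial N$ is aspherical.*
2. *Each component of $\partial N$ is $\pi_1$-injective in $N$.*
3. *$\pi_1N$ is non-elementary relatively hyperbolic.*
4. *The conjugacy classes of peripheral subgroups correspond bijectively to the fundamental groups of the components of $\partial N$.*
5. *If $n\ge3$ and $\pi_1N$ splits nontrivially as an amalgam or HNN extension over $K$, then $K$ contains a non-abelian free group.*
6. *If $n\ge3$, then $\operatorname{Out}(\pi_1N)$ is finite.*
7. *If $n\ge3$, then $\pi_1N$ is co-Hopf.*
8. *If $n=4$, then moreover $\pi_1N$ has solvable word and conjugacy problems, has finite asymptotic dimension, and is residually hyperbolic.*

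We prove the following on the way. In it, $S$ need not be normal or sparse.

**Theorem B.** *Let $V\subset M$ be closed and locally convex, with $S\subset\operatorname{Int}V$ and with $M\setminus V$ nonempty and precompact. Then the inclusion of each component of $V\setminus S$ into $M\setminus S$ is injective on all homotopy groups. The group $\pi_1(M\setminus S)$ is non-elementary hyperbolic relative to the fundamental groups of these components.*

### Previous results

Theorem A is the main theorem of Belegradek and Hruska [BH, Theorem 1.4]. They prove it with an unspecified constant $r(\varkappa,n)$. They prove (6) when $S$ is compact or $n=4$, and expect it in general. Theorem B for normal $S$ is [BH, Theorem 1.1]. Warped product proofs exist for compact embedded $S$ in real or complex hyperbolic manifolds [Be2, Be3, Mi]. I know of no proof of the general theorem other than that of [BH].

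### What is new

Each of the three stages of the proof in [BH] is simplified.

* **The convex set.** In [BH], $V$ is built from convex hulls. This requires quasigeodesic estimates, the Anderson–Bowditch convex hull theorem [Bo1], a proof that $V\ne M$, and a chain of homotopy equivalences with a regular neighbourhood. Here $N$ and $V$ are the two sides of a level set of one explicit function (§2).
* **The CAT(−1) space.** In [BH], the group acts on the completed universal cover of $M\setminus S$, which is CAT(−1) by Allcock's theorem on iterated branched covers. We use a different space, which is CAT(−1) directly by Reshetnyak's gluing theorem (§3). This is why Theorem B needs no normality.
* **Rigidity.** In [BH], finiteness of $\operatorname{Out}$ uses the Mineyev–Yaman theorem and Gromov's finiteness theorem for simplicial volume. For $n=4$ it also uses JSJ decompositions and Dahmani's combination theorem. We replace these by one application of Poincaré duality, which also proves (5) (§4).

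### Quoted results

Besides Hessian comparison, the geometric part uses the following standard facts.

**(F1)** A closed, connected, locally convex subset of $Y$ is convex. A complete, simply connected, locally CAT(−1) length space is CAT(−1). Gluing any family of copies of a complete CAT(−1) space along a nonempty closed convex subset gives a complete CAT(−1) space. See [BrH, II.4.14, II.4.1, II.11.3].

**(F2)** (Reshetnyak majorization [AKP, Chapter 9].) For a closed geodesic polygon in a complete CAT(−1) space $X$, there is a possibly degenerate convex polygonal region $\Pi\subset\mathbb H^2$ with the same side lengths, and a 1-Lipschitz map $\Pi\to X$ taking each side to the corresponding side.

**(F3)** (Coning off [Bo2, Proposition 7.12].) Let $\{A_a\}$ be convex subsets of a hyperbolic geodesic space, with coarsely dense union. For all large $u$, the graph joining $a$ to $a'$ when $d(A_a,A_{a'})<u$ is connected and hyperbolic.

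Like [BH], we take from Allcock [Al] the fact that $M\setminus S$ is aspherical when $S$ is normal. This fact is not used in §§2–3. Also like [BH], we use general theorems on relatively hyperbolic groups and 3-manifold groups for (5)–(8). They are stated in §4.

## 2. An exhaustion function

**Proposition 1.** *Under the hypotheses of Theorem A there is a smooth function $f\colon M\setminus S\to\mathbb R$ such that*

*(i) $f$ is proper and bounded below;*

*(ii) $f$ has no critical point in $\{f\ge1\}$;*

*(iii) at each point of $f^{-1}(1)$, the Hessian of $f$ is negative definite on $\ker df$.*

For a hyperplane $A$ put $\rho_A=\sinh d(\cdot,A)$. For a horoball $A=\{b\le0\}$, where $b$ is a Busemann function, put $\rho_A=e^b$. In both cases $\rho_A$ is convex and $A$ is one of its sublevel sets.

Busemann functions are $C^2$ [HI]. Since $\sec\le-1$, Hessian comparison gives $\operatorname{Hess}b\ge g-db^2$, and $\operatorname{Hess}\delta\ge\tanh\delta\,(g-d\delta^2)$ for the distance $\delta$ to a hyperplane. So on $Y\setminus D$,
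$$\operatorname{Hess}\rho_A\ge\rho_A\,g,\qquad|\nabla\rho_A|^2=\rho_A^2+c_A,\tag{2.1}$$
where $c_A=1$ for hyperplanes and $c_A=0$ for horoballs. In both cases $|\nabla\rho_A|$ tends to $1$ at the frontier of $A$.

Put $L=8\sqrt n$ and define
$$f=\sum_{A\in\mathcal A}\psi(\rho_A/L),\qquad\psi(s)=\frac{\max(2-s,0)^3}{s}.$$
The function $\psi$ is $C^2$ on $(0,\infty)$, has negative derivative on $(0,2)$, tends to $\infty$ at $0$, and satisfies $\psi(1)=1$. On $[1,2)$ we have
$$\psi''=\frac{16}{s^3}-2\le14,\qquad s\psi'=-\Big(1+\frac{3s}{2-s}\Big)\psi\le-4\psi.\tag{2.2}$$
The sum is locally finite and $G$-invariant, so it defines a $C^2$ function on $M\setminus S$.

Call $A$ *active* at $y$ if its term is nonzero there, that is, if $\rho_A(y)<2L$. In that case $d(y,A)<R$, where $R=\operatorname{arsinh}2L=r(n)/3$.

**Lemma 2.** *Let $y\in Y\setminus D$.*

*(a) If $y$ lies in a horoball $B\in\mathcal H$, then every other active set is a hyperplane meeting $B$.*

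*(b) Otherwise at most $n$ sets are active, and there is a unit vector $w$ at $y$ such that, for every active $A$,*
$$\nabla\rho_A=s_Aw+u_A,\qquad s_A>0,\quad u_A\perp w,\quad|u_A|\le1.$$

*Proof.* By sparseness, a horoball of $\mathcal H$ is at distance $\ge3R$ from every member of $\mathcal A$ disjoint from it. This gives (a). We prove (b) in three steps.

*The active sets meet pairwise.* If two of them are disjoint, then by the previous remark they are hyperplanes $h,h'$. Their points $x,x'$ nearest to $y$ satisfy $d(x,x')<2R$, so they lie in a common horoball $B=\{b\le0\}$. Since $y\notin B$, we have $b(x)>-R$. The gradient line of $b$ through $x$ lies in $h$. Following it for time $R$ gives a point of $h\setminus B$ at distance $<3R$ from $x'\in B$. This contradicts sparseness.

*The active sets have a common point.* We claim that if $h\in\mathcal D$ meets $A\in\mathcal A$, then the nearest point projection $\pi_h$ maps $A$ into $A$. Let $x\in A$.

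* If $A$ is a hyperplane, the shortest segment from $h\cap A$ to $x$ lies in $A$ and is perpendicular to $h\cap A$. By orthogonality it is perpendicular to $h$, so it starts at $\pi_hx$.
* If $A=\{b\le0\}$, then $\nabla b$ is tangent to $h$. So the convex function $b$ has derivative zero at the start of $[\pi_hx,x]$, and $b(\pi_hx)\le b(x)$.

At most one active set is a horoball. Start at a point of it, if there is one, and project successively to the active hyperplanes. The result is a common point $z$. By normality there are at most $n/2+1\le n$ active sets.

*The vector $w$.* Let $w$ be the velocity at $y$ of the unit speed geodesic from $z$ to $y$. Restrict $\rho=\rho_A$ to this geodesic. Once the geodesic has left $A$, we have $\rho'>0$ by convexity. Hence $s_A>0$. By (2.1), the component of $\nabla\rho_A$ normal to the geodesic has squared length $\rho^2+c_A-\rho'^2$, whose derivative is $2\rho'(\rho-\rho'')\le0$. This quantity is at most $1$ in the limit at the exit point from $A$. Hence $|u_A|\le1$. ∎

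*Proof of Proposition 1.* (i) We have $f\ge0$. On a sublevel set of $f$, all the $\rho_A$ have a common positive lower bound. So this set stays a definite distance from $S$ and within bounded distance of $M\setminus\operatorname{Int}Q$. It is therefore compact.

(ii) We show that $df\ne0$ wherever $f>0$. In case (b) of Lemma 2, $df(w)<0$. In case (a), follow the ray from $y$ to the centre of $B$. Along it $\rho_B$ has negative derivative. Every other active $\rho_A$ is convex and bounded on the ray, hence nonincreasing. So $f$ has positive derivative in this direction.

(iii) Let $f(y)=1$. Every active $A$ has $L\le\rho_A(y)<2L$, so we are in case (b). By (2.1), $L-1\le s_A\le2L+1$. Thus the ratio of any two of the $s_A$ is at most $3$.

Let $v\in\ker df$ be a unit vector, with sign chosen so that $t=\langle v,w\rangle\ge0$. Since $df$ is a combination of the active $d\rho_A$ with negative coefficients, some active $A_0$ has $d\rho_{A_0}(v)\le0$. This gives $ts_{A_0}\le1$. So for every active $A$,
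$$|d\rho_A(v)|\le ts_A+1\le4.$$
Summing over the active sets and using (2.1) and (2.2),
$$\operatorname{Hess}f(v,v)\le\sum_A\Big[\psi''\Big(\frac{\rho_A}L\Big)\frac{d\rho_A(v)^2}{L^2}+\psi'\Big(\frac{\rho_A}L\Big)\frac{\rho_A}L\Big]\le\frac{14\cdot16\,n}{L^2}-4f(y)=-\frac12 .$$

Finally, (i)–(iii) persist under small perturbations in the strong $C^2$ topology. So we may replace $f$ by a smooth function. ∎

## 3. Proof of Theorem B

If $V$ is empty, then $M$ is closed, $S$ is empty, and $\pi_1M$ is non-elementary hyperbolic. So assume $V\neq\varnothing$, and let $C\subset Y$ be its preimage.

By (F1), each component $C'$ of $C$ is closed and convex. The nearest point projection to $C'$ sends $Y\setminus C'$ into the frontier of $C'$, which misses $D$. It therefore retracts $Y\setminus D$ onto $C'\setminus D$. Given a loop or sphere in $V\setminus S$ with a null-homotopy in $M\setminus S$, we can lift the null-homotopy to $Y\setminus D$ and retract it. This proves the injectivity statement.

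Let $p\colon E\to Y\setminus D$ be the universal cover. The group $\Gamma=\pi_1(M\setminus S)$ acts on $E$, and it acts on $Y$ through the surjection $\Gamma\to G$. Let $\Omega$ be the set of path components of $p^{-1}(C)$. The orbits of $\Gamma$ on $\Omega$ correspond to the components of $V\setminus S$. The stabilizers are the conjugates of their fundamental groups. We shall construct the required graph with vertex set $\Omega$.

### 3.1. A CAT(−1) space

Each $C'\setminus D$ is path connected, because $D$ has codimension two and lies in $\operatorname{Int}C$. So each $a\in\Omega$ covers some $C'\setminus D$. Let $C_a$ be a separate copy of this whole component $C'$. Define
$$X=\Big(E\sqcup\bigsqcup_{a\in\Omega}C_a\Big)\Big/\big(x\sim p(x)\in C_a\ \text{ for }x\in a\big).$$
Thus we branch along $C$ instead of along $D$. Branching over convex sets is an idea of Gromov [Gr, §4.4]; see also [Al]. The advantage of $C$ is that the covering is locally trivial along its frontier.

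Let $q\colon X\to Y$ be the natural map. A *chain* in $X$ is a finite concatenation of geodesic segments of the $C_a$ and images of geodesic segments of $E$. Define distance as the infimum of lengths of chains. Then $\Gamma$ acts by isometries and $q$ is 1-Lipschitz. In particular, each $C_a$ is isometrically embedded.

Every point of $Y\setminus\operatorname{Int}C$ has a neighbourhood that misses $D$ and meets at most one component of $C$. The group $G$ is cocompact on $Y\setminus\operatorname{Int}C$. So there is $\varepsilon>0$ such that every closed $4\varepsilon$-ball in $Y$ either lies in $C$, or misses $D$ and meets at most one component of $C$.

**Lemma 3.** *$X$ is a complete CAT(−1) space. The $C_a$ are closed, convex, and pairwise at distance $\ge4\varepsilon$.*

*Proof.* Let $B\subset Y$ be a closed $4\varepsilon$-ball. If $B$ lies in $C$ or misses $C$, then $q^{-1}(B)$ is a disjoint union of copies of $B$. Otherwise $B$ misses $D$, so $p^{-1}(B)$ is a disjoint union of copies of $B$. Each copy meets exactly one $a\in\Omega$. In $X$, the copies that meet the same $a$ are glued along the convex set $B\cap C$.

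In every case, (F1) shows that $q^{-1}(B)$ is a disjoint union of complete CAT(−1) pieces, and each piece meets at most one $C_a$. Given $x\in X$, take $B$ centred at $q(x)$. A chain of length $\le4\varepsilon$ starting at $x$ stays in the piece containing $x$. This proves the separation statement. It also shows that the closed $\varepsilon$-ball about $x$ is isometric to the corresponding ball in that piece. So $X$ is a complete, locally CAT(−1) length space.

By (F1), it remains to prove that $X$ is simply connected. Short geodesics are chains, so every loop is homotopic to a closed chain. A closed chain inside one $C_a$ is null-homotopic. Any other closed chain runs cyclically through the images of paths $\sigma_1,\dots,\sigma_k$ in $E$. The end of $\sigma_i$ and the start of $\sigma_{i+1}$ either coincide, or lie in the same $a$ and have images joined by a possibly constant part of the chain inside $C_a$.

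Replace each such part by the image of a path in $a$ between these two points. This does not change the homotopy class, since $C_a$ is contractible. The new loop is the image of a loop in $E$, so it is null-homotopic. ∎

### 3.2. The graph

This step follows the strategy of [Bo2, §7] and [BH, §3], including the projection argument of the latter. An area estimate replaces their bounded penetration and backtracking lemmas.

Let $A_a$ be the closed $\varepsilon$-neighbourhood of $C_a$. These sets are convex and pairwise at distance $\ge2\varepsilon$. A shortest segment from a point of $Y\setminus C$ to $C$ misses $D$, so it lifts to $E$. Hence $d(x,\bigcup C_a)=d(q(x),C)$. This is bounded, so $\bigcup A_a$ is coarsely dense.

Put
$$W=\{x\in X:d(q(x),C)\ge\varepsilon\}.$$
We regard $W$ also as a closed, $\Gamma$-cocompact subset of $E$. Choose a complete Riemannian metric on $M\setminus S$ that agrees with the given one on $M\setminus V$, and let $d_E$ be the lifted distance on $E$. Then $d_E$ is proper, and paths in $W$ have the same length in $E$ as in $X$. Since the $A_a$ are separated,
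$$\text{a }d_E\text{-bounded subset of }W\text{ meets only finitely many }A_a.\tag{3.1}$$

Fix $u$ as in (F3). A *bridge* is a geodesic of $X$ that has length $<u$, lies in $W$, and joins two distinct sets $A_a$ and $A_{a'}$. Let $\mathcal G$ be the graph on $\Omega$ in which $a$ and $a'$ are adjacent when such a bridge exists. Every bridge has a translate in one fixed bounded subset of $W$. So by (3.1), $\mathcal G$ has finitely many orbits of edges.

A geodesic of length $<u$ from $A_a$ to $A_{a'}$ meets at most $1+u/\varepsilon$ of these sets, each in an interval. The gaps between the intervals are bridges. So the inclusion of $\mathcal G$ into the graph of (F3) is a quasi-isometry, and $\mathcal G$ is connected and hyperbolic.

**Lemma 4.** *Let $a_1,\dots,a_k\in\Omega$ be distinct, with $k\ge2$. Let $\beta_i$ be a bridge from $A_{a_i}$ to $A_{a_{i+1}}$, with indices mod $k$. Then the $d_E$-diameter of $\bigcup\beta_i$ is bounded in terms of $k$, $u$ and $\varepsilon$.*

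*Proof.* Join the end of $\beta_{i-1}$ to the start of $\beta_i$ by a geodesic $\alpha_i\subset A_{a_i}$. Apply (F2) to the resulting $2k$-gon, and use the same names for the sides of $\Pi$. The area of $\Pi$ is at most $2\pi k$.

At each point of the side $\alpha_i$ of $\Pi$, erect the inward perpendicular of length $\varepsilon$. These perpendiculars are disjoint, so those contained in $\Pi$ have feet of total measure at most $2\pi k/\sinh\varepsilon$. Each of the others meets another side. That side is not an $\alpha_j$, because $d(A_{a_i},A_{a_j})>\varepsilon$. The perpendiculars meeting a given $\beta_j$ have feet of measure at most $u$. So $\alpha_i$ has length at most $k(u+2\pi/\sinh\varepsilon)$. This bounds the perimeter $\ell$ of the polygon.

In $X$, the sides other than $\alpha_i$ stay at distance $\ge\varepsilon$ from $C_{a_i}$. Their nearest point projection to $A_{a_i}$ is a path of length $\le\ell$ joining the ends of $\alpha_i$. It runs at distance exactly $\varepsilon$ from $C_{a_i}$, so it lies in $W$. Thus consecutive bridges are at $d_E$-distance at most $\ell$. ∎

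Fix an edge of $\mathcal G$ and a bridge $\beta$ for it. By Lemma 4 and (3.1), the circuits of length $k$ through this edge use only finitely many vertices. So $\mathcal G$ is fine.

If $\gamma\in\Gamma$ fixes both ends of the edge, apply Lemma 4 with $k=2$ to $\beta$ and the reverse of $\gamma\beta$. It shows that $\gamma$ moves $\beta$ a bounded $d_E$-distance. Since $\Gamma$ acts properly on $E$, edge stabilizers are finite. This proves relative hyperbolicity.

Finally, $M$ has finite volume, so the limit set of $G$ is the whole sphere at infinity. Hence $G$ is not virtually cyclic and preserves no nonempty proper closed convex subset of $Y$. So $\Gamma$ is not virtually cyclic and fixes no element of $\Omega$. This completes the proof of Theorem B. ∎

## 4. Proof of Theorem A

### Parts (1)–(4)

Take $f$ from Proposition 1 and put
$$N=\{f\le1\},\qquad V=M\setminus\{f<1\}.$$
By (i) and (ii), $N$ is a compact manifold, and the flow of $\nabla f/|\nabla f|^2$ identifies $V\setminus S=\{f\ge1\}$ with $\partial N\times[1,\infty)$. So $M\setminus S$ is diffeomorphic to $\operatorname{Int}N$.

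A minimum of $f$ is a critical point, so $M\setminus V$ is nonempty. It is precompact, and $S\subset M\setminus N\subset\operatorname{Int}V$. By (iii), $V$ has strictly convex boundary, so it is locally convex. Thus Theorem B applies. It gives (2) and (3), and it gives (1) because $M\setminus S$ is aspherical.

The vertices of $\mathcal G$ correspond to the boundary components of the universal cover $\widetilde N$, and the peripheral subgroups of $\Gamma=\pi_1N$ are their stabilizers. These stabilizers are infinite by (1) and (2).

In a connected fine graph, two distinct vertices are joined by only finitely many geodesics [Bo2, §2]. So their common stabilizer in $\Gamma$ is finite. Since $N$ is aspherical, $\Gamma$ is torsion-free. Therefore
$$\text{no nontrivial element of }\Gamma\text{ preserves two distinct components of }\partial\widetilde N.\tag{4.1}$$
In particular, distinct components have distinct stabilizers, which proves (4). It also follows that peripheral subgroups are malnormal.

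### A duality computation

From now on $n\ge3$, and coefficients are in $\mathbb F=\mathbb Z/2$. For $K\le\Gamma$ put $N_K=\widetilde N/K$. Let $\mathbb F[\Gamma/K]$ be the module of finitely supported functions on $\Gamma/K$. Compactness of $N$ and Poincaré–Lefschetz duality give
$$h(K):=H^1(\Gamma;\mathbb F[\Gamma/K])\cong H^1_c(N_K)\cong H_{n-1}(N_K,\partial N_K).$$

**Lemma 5.** *If $K$ is parabolic or cyclic, then $h(K)=0$.*

*Proof.* The components of $\partial\widetilde N$ are contractible by (1) and (2).

Suppose that $K$ preserves one of them, say $Z$. By (4.1), $K$ permutes the others freely. So $\partial N_K$ consists of $Z/K$ and contractible components, and the inclusion $Z/K\to N_K$ is a homotopy equivalence.

Suppose instead that $K$ is cyclic and preserves no component. Then $K$ permutes the components freely, since the unique component preserved by a nontrivial element would be $K$-invariant. So all components of $\partial N_K$ are contractible, and $N_K$ is homotopy equivalent to a circle or a point.

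In both cases, since $n\ge3$, the map $H_i(\partial N_K)\to H_i(N_K)$ is onto for $i=n-1$ and injective for $i=n-2$. The exact sequence of the pair gives $h(K)=0$. ∎

A connected noncompact manifold has no top-dimensional homology. Hence
$$\text{a subgroup }H\text{ of a peripheral subgroup }P\text{ has finite index in }P\iff H_{n-1}(H)\ne0.\tag{4.2}$$

### Parts (5)–(7)

That (1)–(4) imply (5) and (7) is due to Belegradek [Be1, Theorem 1.3], and the deduction of (7) below is his.

**(5).** Suppose that $\Gamma$ splits nontrivially over $K$. The Bass–Serre tree has edge set $\Gamma/K$. Let $T^0$ be its vertex set. The augmented chain complex of the tree is an exact sequence
$$0\to\mathbb F[\Gamma/K]\to\mathbb F[T^0]\to\mathbb F\to0 .$$
There is no global fixed point, hence no finite orbit of vertices. So $H^0(\Gamma;\mathbb F[T^0])=0$, and $\mathbb F$ injects into $h(K)$. By Lemma 5, $K$ is neither cyclic nor parabolic. In a torsion-free relatively hyperbolic group, every such subgroup contains a non-abelian free group [Tu].

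**(6).** We first show that every automorphism $\phi$ of $\Gamma$ permutes the peripheral subgroups. This was asked in [Be1, Question 1.4]. Closely related uniqueness results for peripheral structures appear in [KK, §8].

Let $P$ be peripheral and put $K=\phi(P)$. Then $h(K)\cong h(P)=0$, whereas $H_{n-1}(N_K)\cong H_{n-1}(P)\ne0$. So $H_{n-1}(\partial N_K)\ne0$, and $\partial N_K$ has a compact component. This means that $K\cap P'$ has finite index in some peripheral subgroup $P'$. By (4.2), it also has finite index in $K\cong P$. Two commensurable infinite malnormal subgroups are equal, so $K=P'$.

It follows that the outer automorphisms preserving each peripheral conjugacy class form a subgroup of finite index in $\operatorname{Out}(\Gamma)$. Now use the relative form of Paulin's theorem [GL, Theorem 1.5]: if a finitely generated group is hyperbolic relative to finitely many proper finitely generated subgroups, and infinitely many outer automorphisms preserve each of their conjugacy classes, then the group splits over a virtually cyclic or parabolic subgroup. The proof of (5) excludes such splittings. So $\operatorname{Out}(\Gamma)$ is finite.

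**(7).** Suppose that $\phi\colon\Gamma\to\Gamma$ is injective but not surjective. Druţu and Sapir [DS, Theorem 1.14] show that, for any relatively hyperbolic group with such an endomorphism, either the group splits over a virtually cyclic or parabolic subgroup, or the image of some $\phi^k$ is parabolic.

The first case is excluded, so $\phi^k(\Gamma)\le P$ for some peripheral $P$. By (4.2), $\phi^k(P)$ has finite index in $P$, and hence in $\phi^k(\Gamma)$. So $P$ has finite index in $\Gamma$. This is impossible for a proper infinite malnormal subgroup.

### Part (8)

As in [BH], these properties are inherited from the peripheral subgroups, which are now fundamental groups of closed 3-manifolds. By geometrization, such groups have solvable conjugacy problem [Pr1, Pr2], have finite asymptotic dimension [MS], and are residually finite [He].

A finitely generated relatively hyperbolic group has solvable conjugacy problem if its peripheral subgroups do [Bu], and then it also has solvable word problem. It has finite asymptotic dimension if its peripheral subgroups do [Os1].

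Finally, let $P_1,\dots,P_k$ represent the peripheral conjugacy classes, and let $1\ne\gamma\in\Gamma$. The Dehn filling theorem [Os2] gives a finite set $F\subset\Gamma\setminus\{1\}$ with the following property. If normal subgroups $K_i\trianglelefteq P_i$ miss $F$, then $\gamma$ survives in $\Gamma/\langle\!\langle K_1,\dots,K_k\rangle\!\rangle$, and this quotient is hyperbolic relative to the groups $P_i/K_i$. By residual finiteness we may take each $K_i$ of finite index, and then the quotient is hyperbolic. So $\Gamma$ is residually hyperbolic. This completes the proof of Theorem A. ∎

## References

[AKP] S. Alexander, V. Kapovitch, A. Petrunin, *Alexandrov Geometry: Foundations*, Amer. Math. Soc., 2024.

[Al] D. Allcock, Asphericity of moduli spaces via curvature, *J. Differential Geom.* 55 (2000).

[Be1] I. Belegradek, Aspherical manifolds with relatively hyperbolic fundamental groups, *Geom. Dedicata* 129 (2007); arXiv:math/0509490.

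[Be2] I. Belegradek, Rigidity and relative hyperbolicity of real hyperbolic hyperplane complements, arXiv:0711.2324.

[Be3] I. Belegradek, Complex hyperbolic hyperplane complements, arXiv:0711.5001.

[BH] I. Belegradek, G. C. Hruska, Hyperplane arrangements in negatively curved manifolds and relative hyperbolicity, *Groups Geom. Dyn.* 7 (2013), 13–38; arXiv:1008.4745.

[Bo1] B. H. Bowditch, Geometrical finiteness with variable negative curvature, *Duke Math. J.* 77 (1995).

[Bo2] B. H. Bowditch, Relatively hyperbolic groups, *Internat. J. Algebra Comput.* 22 (2012).

[BrH] M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[Bu] I. Bumagin, The conjugacy problem for relatively hyperbolic groups, *Algebr. Geom. Topol.* 4 (2004).

[DS] C. Druţu, M. Sapir, Groups acting on tree-graded spaces and splittings of relatively hyperbolic groups, *Adv. Math.* 217 (2008); arXiv:math/0601305.

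[GL] V. Guirardel, G. Levitt, Splittings and automorphisms of relatively hyperbolic groups, *Groups Geom. Dyn.* 9 (2015); arXiv:1212.1434.

[Gr] M. Gromov, Hyperbolic groups, in *Essays in Group Theory*, Springer, 1987.

[He] J. Hempel, Residual finiteness for 3-manifolds, in *Combinatorial Group Theory and Topology*, Ann. of Math. Stud. 111, 1987.

[HI] E. Heintze, H.-C. Im Hof, Geometry of horospheres, *J. Differential Geom.* 12 (1977).

[KK] M. Kapovich, B. Kleiner, Coarse Alexander duality and duality groups, *J. Differential Geom.* 69 (2005); arXiv:math/9911003.

[Mi] B. Minemyer, Real hyperbolic hyperplane complements in the complex hyperbolic plane, arXiv:1609.01974.

[MS] J. Mackay, A. Sisto, Embedding relatively hyperbolic groups in products of trees, *Algebr. Geom. Topol.* 13 (2013).

[Os1] D. Osin, Asymptotic dimension of relatively hyperbolic groups, *Int. Math. Res. Not.* (2005).

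[Os2] D. Osin, Peripheral fillings of relatively hyperbolic groups, *Invent. Math.* 167 (2007).

[Pr1] J.-P. Préaux, Conjugacy problem in groups of oriented geometrizable 3-manifolds, *Topology* 45 (2006).

[Pr2] J.-P. Préaux, The conjugacy problem in groups of non-orientable 3-manifolds, *Groups Geom. Dyn.* 10 (2016).

[Tu] P. Tukia, Convergence groups and Gromov's metric hyperbolic spaces, *New Zealand J. Math.* 23 (1994).
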